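\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem*{keythm}{Key Technical Theorem}
\newtheorem*{extn}{Extension of Main Theorem}
\newtheorem*{indexlemma}{Index lemma}
\newtheorem*{hyp}{Working hypotheses}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ngen}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Gh}{\widehat G}

\title[Surjectivity or acylindrical hyperbolicity]{One-generator, one-relator extensions of torsion-free groups: surjectivity or acylindrical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gh$ be obtained from a non-cyclic torsion-free group $G$ by adjoining a generator $t$ and a relator $w$ of exponent sum $\pm1$. We show that either $w$ is conjugate to $gt^{\pm1}$ with $g\in G$, so that $\Gh=G$, or $\Gh$ is acylindrically hyperbolic. This strengthens the surjectivity theorem of Cohen and Rourke, and extends Klyachko's theorem on SQ-universality from free products to all non-cyclic torsion-free groups.
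\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $w\in G*\gen t$. Write $\Gh=(G*\gen t)/\ngen w$, and let $q\colon G\to\Gh$ be the natural map. This map can be onto only when the exponent sum of $t$ in $w$ is $\pm1$. Our purpose is to show that, in this case and for torsion-free $G$, it is either onto or very far from being so.

\begin{main}
Let $G$ be a torsion-free group which is not cyclic, and let $w\in G*\gen t$ have exponent sum $\pm1$. Then exactly one of the following holds.
\begin{enumerate}
\item The word $w$ is conjugate to $gt^{\pm1}$ with $g\in G$, and $q$ is an isomorphism.
\item The group $\Gh$ acts on a quasi-tree so that $G$ fixes a point and some element is loxodromic and WPD. In particular, $\Gh$ is acylindrically hyperbolic.
\end{enumerate}
\end{main}

A \emph{quasi-tree} is a connected graph quasi-isometric to a tree. Given an action on such a graph and a vertex $v$, an element $u$ is \emph{loxodromic} if $d(v,u^Nv)$ grows linearly in $N$. It is \emph{WPD} \cite{BF} if for every $R$ there is an $N$ such that only finitely many group elements move both $v$ and $u^Nv$ by at most $R$. Neither condition depends on $v$. A group is \emph{acylindrically hyperbolic} if and only if it is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element \cite[Theorem 1.2]{Os}.

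No finiteness or geometric condition is placed on $G$. It may be simple, or abelian, or have property (T). Section 6 shows that none of the three hypotheses can be dropped. The theorem has the following algebraic and topological consequences.

\begin{corollary}
Let $G$ and $w$ be as in the Main Theorem, and suppose that $q$ is not onto. Then $\Gh$ is SQ-universal, that is, every countable group embeds in a quotient of $\Gh$. Moreover $H^2_b(\Gh;\mathbb R)$ is infinite-dimensional and, if $G$ is countable, the reduced $C^*$-algebra of $\Gh$ is simple.
\end{corollary}

\begin{proof}
Every acylindrically hyperbolic group has the first two properties, and a countable one has the third if it has no non-trivial finite normal subgroup \cite{BF,DGO,Os}. The group $\Gh$ is torsion-free by a theorem of Forester and Rourke \cite{FoR}.
\end{proof}

\begin{corollary}
Let $L$ be a connected CW complex whose fundamental group is torsion-free and not cyclic, and let $\widehat L=L\cup e^1\cup e^2$ satisfy $H_*(\widehat L,L)=0$. Then either $L\subset\widehat L$ is a simple-homotopy equivalence or $\pi_1\widehat L$ is acylindrically hyperbolic.
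\end{corollary}

\begin{proof}
The homological condition says that the attaching word of $e^2$ has exponent sum $\pm1$. In case (1) of the Main Theorem the inclusion is a simple-homotopy equivalence by \cite[Corollary 1]{CR}.
\end{proof}

\subsection*{Background}

The surjectivity problem was posed by Cohen \cite{Co} in connection with Whitehead torsion. For one relator of exponent sum $\pm1$ over a torsion-free group, Klyachko \cite{K1} proved that $q$ is injective; see also \cite{FeR}. Cohen and Rourke \cite{CR} proved that $q$ is onto only in case (1).

Klyachko then obtained a series of results on the size of $\Gh$ outside case (1). He showed that $\Gh$ is not simple \cite{K2}, determined when it contains a non-abelian free group \cite{K4}, and described its centre \cite{K5}. He proved that $\Gh$ is SQ-universal if $G$ is a free product of two non-trivial torsion-free groups \cite{K3}. To my knowledge, even SQ-universality was open for general non-cyclic $G$. The recent proof of the Kervaire conjecture \cite{OAI} gives injectivity over every group, but does not address the size of $\Gh$.

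Hyperbolic behaviour was known in two neighbouring situations. Replacing $w$ by a proper power gives a group hyperbolic relative to $G$ (see \cite{KL}). One-relator groups with at least three generators are acylindrically hyperbolic, through their HNN splittings \cite{MO}. Neither approach applies here. The group $\Gh$ can contain Baumslag--Solitar subgroups that are not conjugate into $G$, and it has no HNN splitting when $G$ is perfect.

We borrow two ideas. The first is to order the 2-cells along each edge and count changes of direction. This comes from the stackings of Louder and Wilton \cite{LW} and the bislim structures of Helfer and Wise \cite{HW}; Chen and Lodha \cite{CL} use it over left-orderable groups. Our order needs no order on $G$, and it plays the part of Klyachko's traffic schedule. The second idea is to obtain a quasi-tree by coning off paths that run out of every disc diagram, as Hagen does for the contact graph of a cube complex \cite{Ha}. The main work is to show that our quasi-tree is unbounded and has a WPD element.

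\subsection*{Outline of the paper}

Section 2 orders the occurrences of $t$ in $w$ and studies this order at one vertex of a 2-complex $K$ on which $\Gh$ acts. Section 3 applies an index count to diagrams over $K$. Section 4 defines the graph $Q$ and proves the key technical theorem, which bounds the length of certain paths in terms of distances in $Q$. Section 5 shows that $Q$ is a quasi-tree and deduces the Main Theorem. Section 6 treats groups with torsion and repeated extensions, and says what is left open.

\section{The ranking lemmas}

After inverting and conjugating $w$ we may write
\[
w=t^{\varepsilon_1}g_1\,t^{\varepsilon_2}g_2\cdots t^{\varepsilon_n}g_n,
\qquad \varepsilon_i=\pm1,\quad \textstyle\sum\varepsilon_i=1,\quad g_i\in G,
\]
with indices read modulo $n$. Call $i$ a \emph{bend} if $\varepsilon_{i+1}=-\varepsilon_i$. We take $w$ cyclically reduced, so that $g_i\ne1$ at every bend. The number $n$ is odd, and $n=1$ is case (1) of the Main Theorem. Until the last paragraph of Section 5 we assume only the following.

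\begin{hyp}
The number $n$ is at least $3$, the map $q$ is injective, and $g_i$ has infinite order for every bend $i$.
\end{hyp}

There is at least one bend. We put
\[
\Omega=\bigcup_{i\text{ a bend}}\gen{g_i}\subset G .
\]
This set contains $1$ and is closed under inversion.

\subsection*{Times and ranks}

Let $P$ be an $n$-gon whose $i$th side reads $t^{\varepsilon_i}$. Orient each side in the direction of $t$, so that it has a \emph{tail} and a \emph{head}. The corner between sides $i$ and $i+1$ has \emph{type} $i$.

Define a walk $h\colon\mathbb Z\to\mathbb Z$ by $h(0)=0$ and $h(j)=h(j-1)+\varepsilon_j$. Its $j$th step runs from $h(j-1)$ to $h(j)$. Since the exponent sum is $1$, we have
\[
h(j+n)=h(j)+1 .
\]
Each residue class $i$ modulo $n$ therefore contains exactly one integer $j$ with $h(j)=0$. We call this integer the \emph{time} $\tau$ of the corner of type $i$. Corners with the same time have the same type.

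Likewise each residue class contains exactly one step between the heights $0$ and $1$. Let these steps be $s_1<s_2<\dots<s_n$. Side $i$ of $P$ has \emph{rank} $k$ if $i\equiv s_k$.

\begin{lemma}\label{times}
Let $a_k$ and $b_k$ be the corners at the tail and at the head of the side of rank $k$. Then
\begin{gather*}
\tau(a_1)<\tau(a_2)\le\tau(a_3)<\tau(a_4)\le\dots\le\tau(a_n),\\
\tau(b_1)\le\tau(b_2)<\tau(b_3)\le\tau(b_4)<\dots<\tau(b_n).
\end{gather*}
Among all corners, $b_1$ has the least time and $a_n$ has the greatest.
\end{lemma}

\begin{proof}
The walk comes from $-\infty$ and goes to $+\infty$, so step $s_k$ goes up for odd $k$ and down for even $k$. For odd $k$ we get $\tau(a_k)=s_k-1$ and $\tau(b_k)=s_k-n$. For even $k$ we get $\tau(a_k)=s_k$ and $\tau(b_k)=s_k-1-n$. The inequalities follow. Finally, $s_1$ is the first moment at which $h=1$, and $s_n-1$ is the last at which $h=0$.
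\end{proof}

\subsection*{The complex $K$}

The vertices of $K$ are the cosets $xG$ in $\Gh$. For each $x\in\Gh$ there is an edge $e(x)$ with tail $xG$ and head $xtG$. Thus each $y\in\Gh$ \emph{names} two edge-ends at the vertex $yG$, one of each \emph{kind}: the tail end of $e(y)$ and the head end of $e(yt^{-1})$.

A word in $G\cup\{t^{\pm1}\}$, read from an element of $\Gh$, spells an edge path. At the element $y$, the letter $t$ crosses $e(y)$ forwards, the letter $t^{-1}$ crosses $e(yt^{-1})$ backwards, and a letter of $G$ stays at the vertex. For each $x\in\Gh$ attach a copy of $P$, called a \emph{face}, along the path spelled by $w$ from $x$. The sides and corners of faces inherit ranks, types and times. We use the following facts.
\begin{itemize}
\item $\Gh$ acts on $K$, preserving all this structure, and acts freely on edges.
\item Each edge carries exactly one side of each rank $1,\dots,n$.
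\item A corner of type $i$ joins an end named $y$ to an end named $yg_i$. These ends are of the same kind exactly when $i$ is a bend.
\item $K$ is simply connected. Indeed, its 1-skeleton is the quotient of the Bass--Serre tree of $G*\gen t$ by $\ngen w$. This subgroup acts freely on the tree because $q$ is injective, and the faces kill all conjugates of $w$.
\end{itemize}

Let $\kappa$ and $\kappa'$ be corners at one vertex of $K$. We write $\kappa\to\kappa'$ if some edge-end at that vertex carries a side of $\kappa$ and a side of $\kappa'$, and the side of $\kappa$ has the smaller rank. By Lemma \ref{times},
\begin{equation}\label{mono}
\kappa\to\kappa'\quad\Longrightarrow\quad\tau(\kappa)\le\tau(\kappa').
\end{equation}

\begin{lemma}\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] There is no cycle $\kappa_0\to\kappa_1\to\dots\to\kappa_m=\kappa_0$ with $m\ge1$.
\item[(b)] Take a sequence of corners of one type in which consecutive terms share an end. If $y$ and $z$ name ends of the same kind belonging to these corners, then $y^{-1}z\in\Omega$.
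\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{mono}, all corners of such a cycle have the same type $i$. An arrow between two of them puts the two different sides of a corner of type $i$ on a single end, so $i$ is a bend. Every arrow leaves a corner through its side of smaller rank and enters the next through its side of larger rank. Hence, for one fixed sign $\delta$, the name of the end used by each arrow is the previous name multiplied by $g_i^\delta$. Going round the cycle gives $g_i^m=1$, contrary to the working hypotheses.

(b) If the type $i$ is a bend, all the names lie in one coset of $\gen{g_i}$. Otherwise each end belongs to just one corner of type $i$. The sequence is then constant, and $y=z$.
\end{proof}

\subsection*{Turns}

A \emph{turn} is a pair of distinct ends of the same kind at a vertex. It is a \emph{peak} if they are head ends and a \emph{valley} if they are tail ends. If the ends are named $y$ and $z$, the turn is \emph{good} when $y^{-1}z\notin\Omega$.

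We \emph{rank} a turn $\beta$ by giving its two ends numbers from
\[
\mathcal R=\{\tfrac32,\tfrac52,\dots,n-\tfrac12\}
\]
which differ by at most $1$. We then regard $\beta$ as an extra corner, with a side of the given rank on each of its ends. This defines arrows between $\beta$ and the corners of faces. We say that $\beta$ is \emph{cyclic} if there are corners $\kappa_j$ of faces with $\beta\to\kappa_1\to\dots\to\kappa_m\to\beta$.

\begin{lemma}\label{turns}
\leavevmode
\begin{enumerate}
\item[(a)] A good ranked turn is not cyclic.
\item[(b)] A peak with both ranks $\frac52$ is not cyclic, and nor is a valley with both ranks $\frac32$.
\item[(c)] Let $\kappa,\kappa'$ be the corners of the sides of rank $1$ at the two ends of a good peak. No corner has chains of arrows, possibly empty, leading to both $\kappa$ and $\kappa'$. Dually, let $\kappa,\kappa'$ be the corners of the sides of rank $n$ at the two ends of a good valley. No corner is reached by chains from both $\kappa$ and $\kappa'$. Here all chains consist of corners of faces.
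\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\beta\to\kappa_1\to\dots\to\kappa_m\to\beta$. Let the first arrow go from rank $r\in\mathcal R$ to rank $k$, and let the last go from rank $l$ to rank $r'\in\mathcal R$. Then $l<r'\le r+1<k+1$, so $l\le k$. The two arrows use ends of the same kind, so Lemma \ref{times} gives $\tau(\kappa_m)\le\tau(\kappa_1)$. By \eqref{mono}, all the $\kappa_j$ have the same time, and hence the same type.

If the first and last arrows use the same end, then $l<r<k$ and $\kappa_m\to\kappa_1$, contrary to Lemma \ref{local}(a). So they use different ends, and Lemma \ref{local}(b) shows that $\beta$ is not good. This proves (a).

For the peak in (b) we would have $l\le2$ and $k\ge3$, so that $\tau(b_l)<\tau(b_k)$. For the valley we would have $l=1$ and $k\ge2$, so that $\tau(a_l)<\tau(a_k)$. Both contradict $\tau(\kappa_m)=\tau(\kappa_1)$.

In the first part of (c), $\kappa$ and $\kappa'$ have the least possible time. By \eqref{mono}, so does every corner on the two chains. These corners then have one type, and Lemma \ref{local}(b) shows that the peak is not good. The second part is the same, with the greatest time.
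\end{proof}

\section{Diagrams and the index count}

A \emph{diagram} for a closed edge path in $K$ is a van Kampen diagram. It is a finite contractible planar 2-complex $\Delta$, with a combinatorial map to $K$ that takes its boundary path to the given path. Its \emph{area} is its number of faces. Every closed path has a diagram, and removing backtracks does not change the least area. A diagram of least area is \emph{reduced}, meaning that the two sides along an interior edge always have different ranks. For if the ranks were equal, the two faces would be mirror images and could be cancelled \cite[Chapter V]{LS}.

We shall orient graphs dual to diagrams. Consider a finite connected directed graph in the 2-sphere, with at least one edge. We call its vertices \emph{nodes} and its complementary discs \emph{regions}. An \emph{angle} lies between two consecutive edge-ends at a node, and belongs to one node and one region. It is \emph{smooth} if one of these ends points in and the other out, and \emph{sharp} otherwise. The \emph{index} of a node is $1$ minus half its number of smooth angles. The \emph{index} of a region is $1$ minus half its number of sharp angles.

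\begin{indexlemma}
The indices are integers, each at most $1$, and their sum is $2$. A node has index $1$ only if it is a source or a sink. A region has index $1$ only if its boundary is a directed cycle.
\end{indexlemma}

\begin{proof}
Both counts are even, since they count changes of direction around a circle. If there are $E$ edges then there are $2E$ angles, and each is counted once. So the sum is the Euler characteristic of the sphere. The remaining statements follow from the definitions.
\end{proof}

A dual edge that crosses between sides of different ranks is always directed \emph{from the smaller rank to the larger}. This has two consequences in a reduced diagram. First, the node of a face has index at most $0$ if its dual edges are all present and directed by this rule. Its side of rank $1$ gives an outgoing edge, and its side of rank $n$ gives an incoming one. Second, the region around an interior vertex has index at most $0$, by Lemma \ref{local}(a).

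For faces of $K$, write $F\prec F'$ if $\kappa\to\kappa'$ for some corner $\kappa$ of $F$ and some corner $\kappa'$ of $F'$. A \emph{gallery} is a sequence $F_1\prec F_2\prec\dots\prec F_m$ with $m\ge1$.

\begin{lemma}\label{escape}
Every face of a reduced diagram $\Delta$ begins a sequence of faces of $\Delta$ which maps to a gallery and whose last face has a side on the boundary of $\Delta$.
\end{lemma}

\begin{proof}
Leave each face through its side of rank $1$. If this never reaches the boundary, it produces a simple directed cycle of dual edges in the interior of $\Delta$. Apply the index lemma to the part of the dual graph on and inside this cycle. Every node and every inner region has index at most $0$, and the outer region has index $1$. The sum is at most $1$, a contradiction.
\end{proof}

A \emph{good zigzag} is an edge path in $K$ which makes a good turn at each of its interior vertices. Its edges are crossed alternately forwards and backwards, so its peaks and valleys alternate. We allow paths of length $0$ or $1$.

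\begin{lemma}\label{zigzag}
A good zigzag has no repeated vertex. Only the identity of $\Gh$ fixes two different vertices of a good zigzag.
\end{lemma}

\begin{proof}
We first rule out the following configuration: a non-trivial closed path without repeated vertices or edges, and a rank $r\in\mathcal R$ given to all its edges, such that at every vertex but one the path makes a turn which is not cyclic.

Given such a path, take a reduced diagram for it. Form the dual graph in the sphere, with one node $O$ outside the diagram, and give the outer side of each boundary edge the rank $r$. All nodes other than $O$ have index at most $0$. So do all regions, except possibly the region at the one exceptional vertex. If that region has index $1$, then $O$ has a smooth angle and so has index at most $0$. The sum of the indices is therefore at most $1$, a contradiction.

Suppose that a good zigzag has a repeated vertex. Then a shortest closed subpath is such a configuration, by Lemma \ref{turns}(a). This proves the first statement.

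Now suppose that $\gamma\ne1$ fixes both endpoints of a good zigzag $\rho$ of positive length. Since $\Gh$ acts freely on edges, the first ends of $\rho$ and $\gamma\rho$ are distinct, and they form a turn. Follow $\rho$ until it next meets $\gamma\rho$, and return along $\gamma\rho$. Take $r=\frac52$ if the initial turn is a peak, and $r=\frac32$ if it is a valley. By Lemma \ref{turns}(a) and (b), this is again a forbidden configuration.
\end{proof}

\begin{remark}
Applied to a single edge, Lemma \ref{zigzag} says that $t\notin G$. This recovers the theorem of \cite{CR}.
\end{remark}

\section{The key technical theorem}

Let $Q$ be the graph with the same vertices as $K$, in which two distinct vertices are adjacent if they lie on faces of one gallery. Every edge of $K$ lies on a face, so $Q$ is connected. The group $\Gh$ acts on $Q$, and $G$ fixes a vertex. Write $d$ for distance in $Q$, and $|\rho|$ for the number of edges of a path $\rho$ in $K$.

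\begin{keythm}
Assume the working hypotheses. Let $\rho$ be a good zigzag from $v_0$ to $v_1$, and let $\rho'$ be a good zigzag from $v_0'$ to $v_1'$. Suppose that $\rho'$ has length $0$ or has no vertex in common with $\rho$. Then
\[
|\rho|\le 2n(7k+9),\qquad\text{where } k=d(v_0,v_0')+d(v_1,v_1').
\]
\end{keythm}

\begin{proof}
We may assume that $|\rho|>0$. Then $k>0$, by Lemma \ref{zigzag}. We build a directed graph whose positive indices number at most a constant times $k$, and in which each stretch of $2n$ edges of $\rho$, with few exceptions, makes a negative contribution.

\smallskip\noindent\emph{The loop.}
Close up $\rho$ and the reverse of $\rho'$ by two geodesics in $Q$. Each of their $k$ edges is given by a gallery. After shortening the gallery, we may suppose that the edge joins a corner of its first face to a corner of its last.

For each relation $F\prec F'$ in the gallery, choose corners with $\kappa\to\kappa'$. Each face of the gallery now has two marked corners, possibly equal. Join them by a path without backtracking in the boundary of the polygon $P$. The path may be trivial, and it may wind round $P$. Together these paths replace the edge of $Q$ by a path in $K$.

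We obtain a closed path $\pi_1\pi_2\cdots\pi_m$ in $K$. Each $\pi_j$ is either $\rho$, or the reverse of $\rho'$, or a path on one face of a gallery. We omit $\rho'$ if it has length $0$. A junction between consecutive paths is a \emph{break} unless it lies inside one of the $k$ galleries. There are at most $k+2$ breaks.

Choose the paths on the faces, and a diagram $\Delta$ for the resulting loop, so that $\Delta$ has the least possible area. In particular $\Delta$ is reduced.

\smallskip\noindent\emph{Ranks.}
Each edge of the loop now receives an \emph{outer rank}. An edge of a path on a face receives the rank of the side that it traverses. Every edge of $\rho'$ receives $\frac32$.

Along $\rho$, skip the first edge if the first turn is a valley. Then mark off
\[
p=\lfloor(|\rho|-1)/2n\rfloor
\]
consecutive \emph{blocks} of $2n$ edges. Give the edges $e_1,\dots,e_{2n}$ of each block the ranks
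\[
\tfrac32,\ \tfrac32,\ \tfrac52,\ \dots,\ n-\tfrac12,\ n-\tfrac12,\ n-\tfrac12,\ \dots,\ \tfrac52,\ \tfrac32 .
\]
Precisely, $e_1$ has rank $\frac32$, the edge $e_j$ has rank $j-\frac12$ for $2\le j\le n$, the edge $e_{n+1}$ has rank $n-\frac12$, and $e_j$ has rank $2n-j+\frac32$ for $n+2\le j\le2n$. The other edges of $\rho$ receive $\frac32$.

Consecutive ranks differ by at most $1$, so all turns of $\rho$ and $\rho'$ are ranked. In each block, $e_1,e_2$ meet at a peak with both ranks $\frac32$. Since $n$ is odd, $e_{n+1},e_{n+2}$ meet at a valley with both ranks $n-\frac12$.

Every edge of $\Delta$ now has a rank on each of its two sides, coming from a face of $\Delta$ or from the loop. Call the edge a \emph{tie} if the two ranks agree. We claim that a tie has the loop on both sides, and that these sides belong to two different paths $\pi_j$, both on faces.

There is no tie between faces of $\Delta$, because $\Delta$ is reduced. No tie involves $\rho$ or $\rho'$. Their ranks are not integers, and they are embedded and disjoint. No tie has the same $\pi_j$ on both sides. The boundary of $\Delta$ would cross that edge in opposite directions, whereas a path without backtracking in $\partial P$ always crosses a given side in the same direction.

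Finally, suppose that a face $D$ of $\Delta$ ties with a path $\pi_j$ on a face $F$. An edge of $K$ carries only one side of each rank, so $D$ maps to $F$, with the two sides corresponding. Delete $D$ and the edge from $\Delta$. This reroutes $\pi_j$ round the rest of $\partial P$, with the same endpoints. After removing backtracks we have a permitted loop of smaller area. This proves the claim.

\smallskip\noindent\emph{The directed graph.}
Put a node in each face of $\Delta$. Draw a circle round $\Delta$, and put nodes $N_1,\dots,N_m$ on it, one for each $\pi_j$. For each edge of $\Delta$, draw a dual edge joining the nodes on its two sides, where a side belonging to $\pi_j$ uses the node $N_j$. Include also the $m$ arcs of the circle, one for each junction. This is a connected graph in the sphere. Apart from the outer region, its regions correspond to the vertices of $\Delta$.

Direct the dual edges by rank. At a tie, direct the dual edge from the node $N_j$ with the smaller subscript to the one with the larger. Direct an arc inside a gallery along the chosen arrow $\kappa\to\kappa'$. Direct the arcs at breaks arbitrarily.

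\smallskip\noindent\emph{Positive indices.}
The nodes of faces of $\Delta$ have index at most $0$, since they meet no ties. A node $N_j$ in the interior of a gallery has one incoming and one outgoing arc, so it too has index at most $0$. This leaves the node $N$ of $\rho$ and at most $2k+1$ others.

Call an inner region \emph{exceptional} if its boundary contains an arc at a break. There are at most $k+2$ of these. Consider any other inner region, and let $v$ be the corresponding vertex of $K$. Each angle of the region determines either a corner of a face at $v$, or a ranked turn of $\rho$ or $\rho'$ at $v$. At most one angle determines a turn, because $\rho$ and $\rho'$ are embedded and disjoint. Each edge in the boundary of the region gives an arrow between consecutive corners, in the direction of that edge. The only exception is a tie, where the two corners are equal.

Suppose that this boundary is a directed cycle. It cannot consist only of ties, since subscripts increase along ties. So it gives a cycle of arrows, contrary to Lemma \ref{local}(a) or Lemma \ref{turns}(a). Hence every inner region that is not exceptional has index at most $0$.

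\smallskip\noindent\emph{Negative indices.}
Different vertices of $\rho$ give different regions. So all but at most $k+2$ blocks have no exceptional region at their interior vertices. Consider one of these blocks, and the $2n$ dual edges that join it to $N$.

If these edges do not all point the same way, then $N$ has a smooth angle inside the block. Let $a$ be the number of blocks of this sort.

Suppose instead that they all point towards $N$. Then the sides opposite $e_1$ and $e_2$ have rank $1$. The region at the peak between $e_1$ and $e_2$ has a sharp angle at $N$. If it had only one other sharp angle, its boundary would consist of two directed paths from that angle to $N$. These would give two chains of the kind excluded by Lemma \ref{turns}(c). So the region has at least four sharp angles, and its index is at most $-1$.

If all the edges point away from $N$, the same argument applies at the valley between $e_{n+1}$ and $e_{n+2}$, where the opposite sides have rank $n$. Let $b$ be the number of blocks of these last two sorts.

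\smallskip\noindent\emph{The count.}
Add the contributions of $N$, the other nodes, the outer region, the exceptional regions and the remaining regions. The index lemma gives
\[
2\le\Bigl(1-\frac a2\Bigr)+(2k+1)+1+(k+2)-b .
\]
Hence $a+b\le6k+6$, and $p\le a+b+k+2\le7k+8$. The bound on $|\rho|$ follows.
\end{proof}

\section{Proof of the main theorem}

We use Manning's bottleneck criterion \cite[Theorem 4.6]{Ma}. It says that a geodesic space is quasi-isometric to a tree if there is a constant $C$ such that any two points have a midpoint lying within $C$ of every path between them. For a graph, it is enough to consider paths between vertices, and to find one constant that works for all vertices of a geodesic.

\begin{lemma}\label{qt}
The graph $Q$ is a quasi-tree.
\end{lemma}

\begin{proof}
Let $x$ be a vertex on a geodesic of $Q$, dividing it into paths $\alpha_1$ and $\alpha_2$. Let $\alpha_3$ be any edge path with the same endpoints as the geodesic. We show that $\alpha_3$ passes within $9$ of $x$.

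Replace each edge of these three paths by a path in $K$ lying on the faces of a gallery. Take a reduced diagram $\Delta$ for the resulting loop. We measure distances from vertices of $\Delta$ through their images in $Q$. Each vertex on the part of the boundary that comes from $\alpha_j$ is within $1$ of a vertex of $\alpha_j$. By Lemma \ref{escape}, each vertex of $\Delta$ is within $1$ of a boundary vertex.

Let $Y_j$ be the union of the closed cells of $\Delta$ that have a vertex within $2$ of a vertex of $\alpha_j$. The three subcomplexes $Y_j$ cover $\Delta$, and $Y_j$ contains the $j$th part of the boundary. Every vertex of $Y_j$ is within $3$ of a vertex of $\alpha_j$.

The three sets $Y_j$ have a common point. Otherwise the Euclidean distances to them, normalised to have sum $1$, would map $\Delta$ to the boundary of a triangle, with the three parts of $\partial\Delta$ going into the three sides. The boundary loop would have degree $\pm1$, which is impossible because $\Delta$ is contractible.

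So some vertex lies within $3$ of vertices $x_j\in\alpha_j$ for $j=1,2,3$. Then $d(x_1,x_2)\le6$, and $x$ lies on a geodesic from $x_1$ to $x_2$. Thus $x$ is within $3$ of one of them, and $d(x,x_3)\le9$.
\end{proof}

\begin{lemma}\label{wpd}
For every $g\in G\setminus\Omega$, the commutator $u=tgt^{-1}g^{-1}$ is loxodromic and WPD on $Q$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex $G$. The word $u^N$ spells a good zigzag $\rho$ of length $2N$ from $v$ to $u^Nv$. Apply the Key Technical Theorem with $\rho'$ the path of length $0$ at $v$. It gives $N\le n\,(7\,d(v,u^Nv)+9)$, so $u$ is loxodromic.

Given $R$, choose $N$ with $2N>2+4n(7R+16)$. Suppose that $\gamma\in\Gh$ moves both $v$ and $u^Nv$ by at most $R$. We claim that $\rho$ and $\gamma\rho$ have at least two vertices in common.

If they have none, the Key Technical Theorem gives $2N\le2n(14R+9)$, contrary to the choice of $N$. If they have exactly one, cut both paths there, writing $\rho=\rho_1\rho_2$ and $\gamma\rho=\rho_1'\rho_2'$. If $\rho_1$ has positive length, remove its last edge. The remainder is disjoint from $\rho_1'$, and the distances between corresponding endpoints are at most $R$ and $1$. Hence $|\rho_1|\le1+2n(7R+16)$. The same bound holds for $\rho_2$, again contrary to the choice of $N$. This proves the claim.

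Thus $\gamma$ carries some ordered pair of distinct vertices of $\rho$ to another such pair. There are finitely many choices for the two pairs. By Lemma \ref{zigzag}, each choice allows at most one $\gamma$. So $u$ is WPD.
\end{proof}

We can now finish the proof of the Main Theorem. If $n=1$ we are in case (1), so suppose that $n\ge3$. Since $G$ is torsion-free, the working hypotheses hold, the injectivity of $q$ being Klyachko's theorem \cite{K1}. If $G$ were equal to $\Omega$, then one of the subgroups $\gen{g_i}$ would have finite index, by B.\,H.~Neumann's covering lemma \cite{Ne}. A torsion-free virtually cyclic group is cyclic, so this is excluded. Lemmas \ref{qt} and \ref{wpd} now give the action in (2). The group $\Gh$ is not virtually cyclic, because it has both a loxodromic element and an infinite subgroup that fixes a point. Hence it is acylindrically hyperbolic. Finally, the two cases exclude one another, since a loxodromic element cannot lie in $G$. \qed

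\section{An extension and a question}

The proof uses torsion-freeness only through the coefficients at the bends.

\begin{extn}
Let $G$ be any non-cyclic group. Let $w\in G*\gen t$ be cyclically reduced, of exponent sum $\pm1$, and not conjugate to any $gt^{\pm1}$. Suppose that $g$ has infinite order whenever $tgt^{-1}$ or $t^{-1}gt$, with $g\in G$, occurs in the cyclic word $w$. Then conclusion (2) of the Main Theorem holds.
\end{extn}

\begin{proof}
By \cite{OAI}, $q$ is injective for every group $G$ and every relator of exponent sum $\pm1$. (This is our only use of that preprint.) So the working hypotheses hold. The torsion-free case has been treated, and a non-trivial element of finite order lies outside $\Omega$. The argument of Section 5 now applies.
\end{proof}

Each of the three hypotheses of the Main Theorem is needed.
\begin{itemize}
\item If $G=\gen a$ is infinite cyclic and $w=a^{-1}tat^{-2}$, then $\Gh$ is the soluble Baumslag--Solitar group $BS(1,2)$.
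\item If $G=\mathbb Z^2$ and $w=t^2g$ with $g\ne1$, then $\Gh$ has infinite centre, so it is not acylindrically hyperbolic.
\item Let $a\in G$ have finite order $m>1$. Put $x=at$ and $w=x^{-1}(x^ma)^{-1}a(x^ma)$. This word is not conjugate to any $gt^{\pm1}$. In $\Gh$ the element $x$ is conjugate to $a$, so $x^m=1$, and then $x=a$. Thus $q$ is onto, and neither conclusion holds.
\end{itemize}

Cohen and Rourke \cite{CR} also consider adding several generators and relators one pair at a time. The dichotomy persists in that setting.

\begin{corollary}
Let $G_0$ be torsion-free and not cyclic. For $0\le j<m$, let $G_{j+1}$ be obtained from $G_j$ by adjoining one generator and one relator of exponent sum $\pm1$ in that generator. Then either $G_0\to G_m$ is an isomorphism or $G_m$ is acylindrically hyperbolic.
\end{corollary}

\begin{proof}
Each $G_j$ contains $G_0$ by \cite{K1} and is torsion-free by \cite{FoR}. If some step is not an isomorphism, apply the Main Theorem to the last such step.
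\end{proof}

Our method does not reach systems whose relators are imposed simultaneously, and it does not determine which Whitehead torsions such systems realise. The form of the relators no longer decides surjectivity there, because one may adjoin any balanced presentation of the trivial group. The dichotomy itself may nevertheless survive.

\begin{question}
Let $\Gh$ be obtained from a non-cyclic torsion-free group $G$ by adjoining $m$ generators and $m$ relators whose exponent-sum matrix has determinant $\pm1$. If $G\to\Gh$ is not onto, must $\Gh$ be acylindrically hyperbolic?
\end{question}

\end{document}
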